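\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{dsfont}
\usepackage{fullpage}
\usepackage{hyperref}

\mathchardef\mhyphen="2D
\newcommand{\kk}{\mathds{k}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\s}[1]{\langle #1 \rangle}
\newcommand{\Gr}{\operatorname{Gr}\mhyphen}
\newcommand{\gr}{\operatorname{gr}\mhyphen}
\newcommand{\QGr}{\operatorname{QGr}\mhyphen}
\newcommand{\qgr}{\operatorname{qgr}\mhyphen}
\newcommand{\Fdim}{\operatorname{Fdim}\mhyphen}
\newcommand{\fdim}{\operatorname{fdim}\mhyphen}
\newcommand{\Mod}{\operatorname{Mod}\mhyphen}
\DeclareMathOperator{\Hom}{Hom}
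\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\coh}{coh}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{example}[equation]{Example}

\begin{document}
\title{The noncommutative schemes of $\ZZ$-graded domains of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finitely generated $\ZZ$-graded domain of Gelfand--Kirillov dimension two which is nonzero in every degree. By work of Smith, Won, and Ferraro--Gaddis--Won, the noncommutative scheme of $A$ is a quotient stack when $A$ is simple or belongs to a class of generalized Weyl algebras. We prove this, in every characteristic, whenever $A$ is generated in degrees $-1,0,1$ and whenever $A$ satisfies no polynomial identity. This gives the $\ZZ$-graded Artin--Stafford theorem that Won asked for. We determine when the stack comes from a single commutative graded ring. We also decide which of the rings of Bell and Rogalski are described by a stack with the resolution property. For such stacks, our theorem extends neither to generators of degree $\pm 2$ nor to dimension three.
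\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of arbitrary characteristic. Rings are algebras over $\kk$, and functors are linear over $\kk$.

For a $\ZZ$-graded ring $A$, write $\Gr A$ for the category of graded right $A$-modules and $\Fdim A$ for the full subcategory of those modules which are sums of finite-dimensional ones. The corresponding categories of finitely generated modules are $\gr A$ and $\fdim A$. When $A$ is noetherian, set
\[ \QGr A = \Gr A/\Fdim A \quad\text{and}\quad \qgr A = \gr A/\fdim A. \]
For connected $\NN$-graded $A$, these categories underlie the noncommutative projective scheme of Artin and Zhang \cite{AZ}. In Gelfand--Kirillov (GK) dimension $2$ they come from commutative geometry.

\begin{theorem}[Artin--Stafford, \cite{AS}]\label{ASthm}
If $A$ is a connected $\NN$-graded domain of GK dimension $2$ with finitely many generators, all of degree $1$, then $\qgr A \equiv \coh X$ for some projective curve $X$.
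\end{theorem}

Rings with elements of both positive and negative degree behave differently. Building on work of Sierra \cite{sierra}, Smith \cite{smith} found a commutative ring $B$, graded by an abelian group $\Gamma$, whose category $\Gr(B,\Gamma)$ of graded modules is equivalent to that of the first Weyl algebra. This is the category of quasicoherent sheaves on the stack $[\Spec B/\Spec\kk\Gamma]$. Won \cite{won} obtained such a description of $\qgr A$ for the generalized Weyl algebras over $\kk[z]$ defined by a quadratic polynomial. He asked whether Theorem~\ref{ASthm} has a $\ZZ$-graded analogue with stacks in place of curves.

The strongest answer that we know of is due to Ferraro, Gaddis, and Won \cite{FGW}. In characteristic zero, they constructed $B$ for all \emph{simple} finitely generated $\ZZ$-graded domains of GK dimension $2$. By a translation principle they also covered the generalized Weyl algebras over $\kk[z]$ with $\sigma(z)=z+1$, and over $\kk[z^{\pm1}]$ with $\sigma(z)=qz$ for $q$ not a root of unity. Their proof rests on the theorem of Bell and Rogalski \cite{BR} that the simple domains are graded Morita equivalent to generalized Weyl algebras.

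In this paper we answer Won's question without assuming simplicity.

\begin{theorem}\label{main}
Let $A$ be a finitely generated $\ZZ$-graded domain of GK dimension $2$ with $A_n\neq0$ for all $n\in\ZZ$. Suppose that $A$ is generated in degrees $-1,0,1$, or that $A$ satisfies no polynomial identity. Then $A$ is noetherian. Moreover, there are an abelian group $\Gamma$ and an integral scheme $U$ with an action of $G=\Spec\kk\Gamma$, covered by two $G$-stable affine open sets, such that
\[ \QGr A\equiv\Qcoh[U/G] \quad\text{and}\quad \qgr A\equiv\coh[U/G]. \]
\end{theorem}

Here $\coh$ denotes quasicoherent sheaves of finite type. If a graded domain is nonzero in some positive and some negative degree, then its nonzero degrees form a subgroup of $\ZZ$, so the condition $A_n\ne0$ holds after rescaling the grading.

In all of the earlier results $U$ is affine. In general this cannot be arranged, and we determine exactly when it can.

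\begin{theorem}\label{mainaffine}
For $A$ as in Theorem~\ref{main}, the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $\QGr A\equiv\Gr(B,\Gamma)$ for a commutative ring $B$ graded by an abelian group $\Gamma$.
\item $\qgr A$ has enough projectives.
\item Every graded factor ring of $A$ which vanishes in all sufficiently negative degrees is finite-dimensional.
\end{enumerate}
\end{theorem}

The construction is explicit. Corollary~\ref{presentation} gives a presentation of $B$ which specializes to the rings found by Smith and Won. If $A$ is generated in degrees $-1,0,1$ and satisfies a polynomial identity (is PI), then $[U/G]$ is an integral curve, possibly not separated (Corollary~\ref{curve}).

We then study the limits of Theorem~\ref{main}. Say that a stack has the \emph{resolution property} if each of its quasicoherent sheaves is a quotient of a direct sum of vector bundles of finite rank. The stacks of \cite{smith,won,FGW} have this property, as do ours. Example~\ref{degreetwo} is a noetherian PI domain of GK dimension $2$, generated in degrees between $-2$ and $2$, which is described by no such stack.

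In higher dimension, Bell and Rogalski attached a $\ZZ$-graded ring, which we denote $A(H,J)$, to two ideals $H,J$ of a commutative domain $R$ with an automorphism. They asked whether its graded modules are the sheaves on a stack, as in Smith's work \cite[\S1]{BR}. For $R$ normal, Theorem~\ref{BRthm} shows that there is such a stack with the resolution property if and only if $H$ and $J$ differ by an invertible fractional ideal. In particular, the theorem of \cite{FGW} on simple domains is false in GK dimension $3$ (Example~\ref{dimthree}). We make no claim about stacks without the resolution property.

Our proofs use several earlier ideas. We replace $A$ by its $\ZZ$-algebra, a technique that Sierra applied to the Weyl algebra \cite{sierra}. From \cite{BR} we take the description of the graded quotient ring, and the observation that orders of vanishing stabilize toward the two ends of an orbit. Our model at a general point is a version of the square root construction of \cite{smith,won,FGW}, which is related to the dictionary between orders and stacks in \cite{RV,CI}. That the non-PI domains are noetherian is the $\ZZ$-graded counterpart of a result of \cite{AS}. The main additions here are the treatment of finite orbits and of singularities of $A_0$, and a gluing argument that needs no reduction to generalized Weyl algebras.

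The paper is arranged as follows. Section~\ref{prelims} fixes notation and describes the $\ZZ$-algebra of $A$. Section~\ref{stacks} builds a stack from local models and compares its sheaves with $\QGr A$. Section~\ref{domains} produces the local models, case by case, and completes the proofs of Theorems~\ref{main} and~\ref{mainaffine}. Section~\ref{limits} contains the counterexamples and the result on the rings of Bell and Rogalski.

\section{Preliminaries}\label{prelims}

\subsection{Notation}
Let $K\supseteq\kk$ be a field with a $\kk$-automorphism $\sigma$. The product of two $\kk$-subspaces of $K$ is the span of the products of their elements. A graded subspace $F$ of a group algebra $K[\Gamma]=\bigoplus_\gamma Kw^\gamma$ is written $F=\bigoplus_\gamma F_\gamma w^\gamma$, so that $F_\gamma\subseteq K$. Shifts are defined by $M\s{\gamma}_\delta=M_{\delta-\gamma}$. ``Almost all'' means all but finitely many.

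Let $A$ be a graded subring of $K[t^{\pm1};\sigma]$ with $A_n\neq0$ for all $n$, where $ta=\sigma(a)t$. For $i,j\in\ZZ$ put
\[ \Lambda_{ij}=t^iA_{j-i}t^{-j}\subseteq K. \]
These are nonzero subspaces, and
\[ \Lambda_{ii}=\sigma^i(A_0),\qquad \Lambda_{ij}\Lambda_{jl}\subseteq\Lambda_{il},\qquad \sigma(\Lambda_{ij})=\Lambda_{i+1,j+1}. \]
The \emph{$\ZZ$-algebra} of $A$ is the category $\Lambda$ with object set $\ZZ$ and $\Hom(j,i)=\Lambda_{ij}$, composition being multiplication in $K$. A right $\Lambda$-module is a family of vector spaces $M_i$ with a unital associative action $M_i\otimes\Lambda_{ij}\to M_j$. We may therefore identify $\Gr A$ with $\Mod\Lambda$. The module $A\s{i}$ becomes the representable module $P_i$, with $(P_i)_j=\Lambda_{ij}$.

\subsection{The graded quotient ring}
Until the end of Section~\ref{domains}, $A$ is a finitely generated $\ZZ$-graded domain of GK dimension $2$ with $A_n\ne0$ for all $n$. As its GK dimension is finite, $A$ is an Ore domain. Its graded quotient ring has the form $K[t^{\pm1};\sigma]$ for a division ring $K$. We need the following case of \cite[Theorem 1.2]{BR}, which does not require $A$ to be simple.

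\begin{theorem}[Bell--Rogalski]\label{BRquot}
Suppose that $K$ is a field of transcendence degree $1$ and that $K[t^{\pm1};\sigma]$ has center $\kk$. Then $K=\kk(u)$, and either $\operatorname{char}\kk=0$, $\sigma(u)=u+1$ and $A_0\subseteq\kk[u]$, or else $\sigma(u)=qu$ with $q\in\kk^\times$ not a root of unity and $A_0\subseteq\kk[u^{\pm1}]$.
\end{theorem}

\begin{proposition}\label{cases}
The ring $A_0$ is a finitely generated commutative domain of dimension $1$ with fraction field $K$. Its normalization $T$ satisfies $\sigma(T)=T$, and one of the following holds.
\begin{enumerate}[\upshape(I)]
\item Either $T=\kk[u]$ and $\sigma(u)=u+1$ with $\operatorname{char}\kk=0$, or $T=\kk[u^{\pm1}]$ and $\sigma(u)=qu$ with $q$ not a root of unity.
\item $T=\kk[u]$ and $\sigma(u)=qu$ with $q$ not a root of unity.
\item $\sigma$ has finite order, and $A$ is PI.
\end{enumerate}
\end{proposition}

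\begin{proof}
Let $V\ni1$ be a finite-dimensional subspace of $A_0$ and let $0\ne x\in A_1$. Then $(V+\kk x)^{2n}$ contains $\bigoplus_{i=0}^nV^nx^i$, so $V$ generates a domain of GK dimension at most $1$. Such a domain is commutative, by \cite{SW} and Tsen's theorem. Hence $A_0$ is commutative. If $a,b\in A_n$ and $c\in A_{-n}$ are nonzero, then $ab^{-1}=(ac)(bc)^{-1}$. So $K$ is the fraction field of $A_0$ and has transcendence degree at most $1$. Equality holds, since otherwise $A\subseteq\kk[t^{\pm1}]$.

Let $a_1t^{d_1},\dots,a_mt^{d_m}$ generate $A$. Then $A_0$ lies in the algebra generated by the elements $\sigma^i(a_l)$. If the fixed field $K^\sigma$ is larger than $\kk$, then $K$ is algebraic over $K^\sigma$, so each $a_l$ has a finite orbit. In that case $K$ is finitely generated and $\sigma$ has finite order. Thus $K[t^{\pm1};\sigma]$ is finite over its center, and $A$ is PI. If $K^\sigma=\kk$, then $\sigma$ has infinite order, $K[t^{\pm1};\sigma]$ has center $\kk$, and Theorem~\ref{BRquot} applies.

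In both cases $K$ is the function field of a smooth projective curve $Y$, and the set $\Sigma\subseteq Y$ of poles of elements of $A_0$ is finite and nonempty. Since $\kk$ is infinite, a single $z\in A_0$ has a pole at every point of $\Sigma$. Then $T=\OO(Y\setminus\Sigma)$ is a finite $\kk[z]$-module containing $A_0$. Hence $A_0$ is finitely generated with normalization $T$.

For $0\ne c\in\Lambda_{01}\Lambda_{10}$ we have $c\,\sigma(A_0)=c\Lambda_{11}\subseteq\Lambda_{01}\Lambda_{10}\subseteq A_0$. So $\sigma(A_0)$ is integral over $A_0$, and $\sigma(T)\subseteq T$. The same argument with the index $-1$ gives $\sigma^{-1}(T)\subseteq T$. Finally, when Theorem~\ref{BRquot} applies, $\Sigma=\{\infty\}$ in its first case and $\Sigma\subseteq\{0,\infty\}$ in its second. This gives (I) or (II), after replacing $u$ by $u^{-1}$ if necessary.
\end{proof}

\subsection{Lattices}\label{lattices}
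A \emph{lattice} is a subspace $W\subseteq K$ with $aT\subseteq W\subseteq bT$ for some $a,b\in K^\times$. The product and the intersection of two lattices are lattices, and a lattice has finite codimension in any lattice containing it. Each $\Lambda_{ii}$ is a lattice by Proposition~\ref{cases}. So is each $\Lambda_{ij}$, because $g\Lambda_{ii}\subseteq\Lambda_{ij}\subseteq h^{-1}\Lambda_{ii}$ for nonzero $g\in\Lambda_{ij}$ and $h\in\Lambda_{ji}$.

Let $R\subseteq T$ be a subalgebra which is a lattice. Then $R$ is a finitely generated domain of dimension $1$ with normalization $T$. The letter $\pp$ always denotes a maximal ideal of $R$. For a lattice $W$, the $R_\pp$-module $W_\pp=R_\pp W$ is finitely generated, and it equals $R_\pp$ for almost all $\pp$. We use the following standard converse. If $W(\pp)\subseteq K$ are nonzero finitely generated $R_\pp$-modules, almost all equal to $R_\pp$, then $\bigcap_\pp W(\pp)$ is a fractional ideal of $R$ with localizations $W(\pp)$.

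\subsection{The Gabriel--Popescu theorem}
We use Lowen's extension of the Gabriel--Popescu theorem to functors that need not be full. Let $\mathsf C$ be a Grothendieck category and let $E\colon\Lambda\to\mathsf C$ be a faithful functor, written $i\mapsto E_i$. For a submodule $N\subseteq P_i$, let $NE\subseteq E_i$ be the sum of the images of the morphisms $E(g)\colon E_j\to E_i$, for $j\in\ZZ$ and $g\in N_j$.

\begin{theorem}[Lowen, \cite{lowen}; see also {\cite[Theorem 2.4]{DL}}]\label{GP}
Suppose that
\begin{enumerate}
\item[\upshape(G)] the objects $E_i$ generate $\mathsf C$, and
\item[\upshape(F)] for each morphism $f\colon E_j\to E_i$ there is a submodule $N\subseteq P_j$ with $NE=E_j$ such that $f\circ E(g)\in E(\Lambda_{il})$ for all $l$ and all $g\in N_l$.
\end{enumerate}
Then the functor $\mathsf C\to\Mod\Lambda$ given by $M\mapsto(\Hom(E_j,M))_j$ is fully faithful. Its left adjoint $\Phi$, which satisfies $\Phi(P_i)=E_i$, is exact.
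\end{theorem}

In this situation $\Phi$ induces an equivalence $\Mod\Lambda/\ker\Phi\equiv\mathsf C$ by \cite[Chapter III]{gabriel}.

\section{Defining stacks from local models}\label{stacks}

\subsection{Local models}
Fix a subalgebra $R\subseteq T$ which is a lattice. Write
\[ i\sim_\pp j \quad\text{if}\quad 1\in\Lambda_{ij,\pp}\Lambda_{ji,\pp}. \]
This is an equivalence relation on $\ZZ$. We consider two kinds of local behavior.

\begin{definition}
We call $\pp$ \emph{ordinary} if $R_\pp$ is a discrete valuation ring and $i\sim_\pp i+1$ for almost all $i$.
\end{definition}

\begin{definition}\label{periodic}
A \emph{periodic model} at $\pp$ consists, for each sign, of a graded $R_\pp$-subalgebra $C^\pm\subseteq K[w^{\pm1}]$ and elements $h_i^\pm\in K^\times$ for $i\in\ZZ$. Setting $\Lambda^\pm_{ij}=(h_i^\pm/h_j^\pm)\,C^\pm_{j-i}$, we require the following.
\begin{enumerate}[(a)]
\item Each $C^\pm_n$ is a nonzero finitely generated $R_\pp$-module, and $C^\pm$ has a homogeneous unit of positive degree.
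\item $\Lambda_{ij,\pp}\subseteq\Lambda^\pm_{ij}$ for all $i,j$, with equality when $\pm(j-i)\gg0$.
\item Either the data for the two signs coincide, or for every $r\in\NN$ we have
\begin{equation}\label{doubled}
\Lambda_{ij,\pp}\subseteq\pp^r\Lambda^\mp_{ij}\quad\text{when }\pm(j-i)\gg0.
\end{equation}
\end{enumerate}
In the second case of (c) we call $\pp$ \emph{doubled}. The bounds on $j-i$ are to be independent of $i$.
\end{definition}

For the rest of this section we assume the following. It will be verified in Section~\ref{domains}.

\begin{hypothesis}\label{hyp}
We are given $R$ and a finite set $S$ of its maximal ideals such that:
\begin{enumerate}
\item[(H1)] $\Lambda_{ij}$ is an $R$-module when $|j-i|\gg0$;
\item[(H2)] every $\pp\notin S$ is ordinary, and the $\sim_\pp$-class of $0$ is infinite for almost all $\pp$;
\item[(H3)] every $\pp\in S$ is equipped with a periodic model.
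\end{enumerate}
Points outside $S$ are not considered doubled.
\end{hypothesis}

To each $\pp$ we now attach graded rings $C^\pm(\pp)\subseteq K[w^{\pm1}]$ and graded $C^\pm(\pp)$-modules $E_i^\pm(\pp)\subseteq K[w^{\pm1}]$. We omit $\pp$ from the notation when it is fixed. For $\pp\in S$, take the rings $C^\pm$ of the periodic model and put
\[ E_i^\pm=h_i^\pm w^iC^\pm. \]

Let $\pp\notin S$. All large positive integers lie in one $\sim_\pp$-class, and all large negative integers lie in one class, possibly the same. Choose representatives $a,b$ of these two classes, in either order, with $a=0$ whenever the class of $0$ is infinite. Each $\Lambda_{ij,\pp}$ is a principal fractional ideal of $R_\pp$, and $\Lambda_{ii,\pp}=R_\pp$. Put $D=\Lambda_{ab,\pp}\Lambda_{ba,\pp}\subseteq R_\pp$. For both signs, define
\begin{equation}\label{ordinary}
C_n=D^{\lceil n/2\rceil},\qquad (E_i)_{2n}=D^n\Lambda_{ia,\pp},\qquad (E_i)_{2n+1}=D^n\Lambda_{ib,\pp}\Lambda_{ba,\pp}.
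\end{equation}
If $\delta$ generates $D$, then $C$ is the $R_\pp$-algebra generated by $w^{-1}$ and $(\delta w^2)^{\pm1}$. The inclusions
\[ D\Lambda_{ia,\pp}\subseteq\Lambda_{ib,\pp}\Lambda_{ba,\pp}\subseteq\Lambda_{ia,\pp} \]
show that $w^{-1}E_i\subseteq E_i$. So $E_i$ is a $C$-module, generated in degrees $0$ and $1$. Note that
\begin{equation}\label{ends}
E_a=C,\qquad E_b=\Lambda_{ba,\pp}\,wC,\qquad w^2C=\delta^{-1}C.
\end{equation}

For every $\pp$, the rings $C^\pm$ are noetherian and the modules $E_i^\pm$ are finitely generated. Their graded components are nonzero finitely generated $R_\pp$-modules. The two signs give the same objects unless $\pp$ is doubled.

\begin{lemma}\label{local}
Statements {\upshape(1)--(4)} hold at every $\pp$, and statement {\upshape(5)} holds for each fixed $i$.
\begin{enumerate}[\upshape(1)]
\item $\Lambda_{ij}E_j^\pm\subseteq E_i^\pm$ for all $i,j$.
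\item $\sum_{|j|\ge m}\Lambda_{ij}E_j^\pm=E_i^\pm$ for all $i,m$.
\item For $\pm j\gg0$ there are $\kappa_j\in K^\times$ and $n_j\in\ZZ$ such that $\Lambda_{ij,\pp}\subseteq\kappa_j(E_i^\pm)_{n_j}$ for all $i$. For each fixed $i$, equality holds once $|j|$ is large enough.
\item Let $n\in\ZZ$ and $c^\pm\in K^\times$, with $c^+=c^-$ unless $\pp$ is doubled. Then there are $j\in\ZZ$ and $f\in K^\times$ with $fE_j^+=c^+w^nC^+$ and $fE_j^-\subseteq c^-w^nC^-$. The same holds with the signs exchanged.
\item For almost all $\pp$ we have $E_i^\pm(\pp)=C^\pm(\pp)$ and $C^\pm(\pp)_0=R_\pp$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\pp\notin S$. Part (1) is immediate from \eqref{ordinary}. Comparing degrees $0$ and $1$ gives $E_i=\Lambda_{ia}E_a+\Lambda_{ib}E_b$. If $j\sim_\pp a$, then
\[ \Lambda_{ia}E_a\subseteq\Lambda_{ia}\Lambda_{aj}\Lambda_{ja}E_a\subseteq\Lambda_{ij}E_j, \]
and similarly for $b$. Both classes are infinite, so (2) follows. If $j\sim_\pp a$, then for all $i$ we have $\Lambda_{ij,\pp}=\Lambda_{ia,\pp}\Lambda_{aj,\pp}=\Lambda_{aj,\pp}(E_i)_0$. If $j\sim_\pp b$, then in the same way $\Lambda_{ij,\pp}=\Lambda_{bj,\pp}\Lambda_{ba,\pp}^{-1}(E_i)_1$. This proves (3). By \eqref{ends}, $w^nC$ is a $K^\times$-multiple of $E_a$ or of $E_b$, which is (4).

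Now let $\pp\in S$, and choose $d>0$ such that both $C^+$ and $C^-$ have a unit of degree $d$. We have $\Lambda^\pm_{ij}E_j^\pm\subseteq E_i^\pm$, which gives (1). We also have $\Lambda_{ij}^\pm=(h_j^\pm)^{-1}(E_i^\pm)_j$, which gives (3). Suppose that $j\equiv i \pmod d$, and let $\theta w^{j-i}$ be a unit of $C^\pm$. Then
\begin{equation}\label{onto}
g=\theta h_i^\pm/h_j^\pm \ \text{ lies in }\Lambda_{ij}^\pm\text{ and satisfies }\ gE_j^\pm=E_i^\pm.
\end{equation}
For $\pm j\gg0$ this $g$ lies in $\Lambda_{ij,\pp}$, proving (2).

For (4), put $f_0=c^+/h_n^+$, so that $f_0E_n^+=c^+w^nC^+$. If $\pp$ is not doubled, we are done. Otherwise, note that $f_0E_n^-$ is a $K^\times$-multiple of $c^-w^nC^-$. As $R_\pp$ has dimension $1$, there is an $r$ with $\pp^rf_0E_n^-\subseteq c^-w^nC^-$. Take $g$ as in \eqref{onto}, for the sign $+$, with $i=n$ and $j\gg0$. Then $g\in\Lambda_{nj,\pp}\subseteq\pp^r\Lambda^-_{nj}$ by \eqref{doubled}. Hence $gE_j^-\subseteq\pp^rE_n^-$, and $f=f_0g$ has the required properties.

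Finally, fix $i$. For almost all $\pp$ we have $\pp\notin S$, $a=0$, and $\Lambda_{i0,\pp}=\Lambda_{0i,\pp}=R_\pp$. For these $\pp$, part (1) and \eqref{ends} give $E_i=E_0=C$, which proves (5).
\end{proof}

\subsection{The stack}
Let $\Gamma$ be the free abelian group with a basis element $e_\pp$ for each $\pp$. For $\gamma=\sum\gamma_\pp e_\pp$, set
\[ B^\pm_\gamma=\bigcap_\pp C^\pm(\pp)_{\gamma_\pp}\quad\text{and}\quad (E_i^\pm)_\gamma=\bigcap_\pp E_i^\pm(\pp)_{\gamma_\pp}. \]
By Lemma~\ref{local}(5) and Section~\ref{lattices}, these are fractional ideals of $R$ whose localizations are the terms being intersected. So $B^\pm=\bigoplus_\gamma B_\gamma^\pm w^\gamma$ is a graded subring of the commutative domain $K[\Gamma]$, and $E_i^\pm\subseteq K[\Gamma]$ is a graded $B^\pm$-module. From now on $E_i^\pm$ denotes this global module.

The localization $B^\pm_\pp$ is the Laurent polynomial ring over $C^\pm(\pp)$ in the variables $w^{e_\qq}$, $\qq\ne\pp$. Graded $B^\pm_\pp$-submodules of $K[\Gamma]$ therefore correspond bijectively to graded $C^\pm(\pp)$-submodules of $K[w^{\pm1}]$. Under this correspondence $(E_i^\pm)_\pp$ matches $E_i^\pm(\pp)$, and $w^\gamma B_\pp^\pm$ matches $w^{\gamma_\pp}C^\pm(\pp)$. We use this whenever we localize. For example, $E_i^\pm$ is finitely generated: one nonzero element of degree $0$ generates it at almost all $\pp$, and finitely many elements generate it at each remaining $\pp$.

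Choose an invertible ideal $\cc\subseteq R$ whose zero set is the set of doubled points, by prescribing its localizations. Then $R'=\bigcup_r\cc^{-r}$ is the coordinate ring of the complement of that set. We have $R'_\pp=K$ if $\pp$ is doubled and $R'_\pp=R_\pp$ otherwise. Hence $R'B^+=R'B^-$ and $R'E_i^+=R'E_i^-$.

\begin{definition}
Let $U$ be the scheme obtained by gluing $\Spec B^+$ and $\Spec B^-$ along $\Spec R'B^\pm$. The gradings define an action of $G=\Spec\kk\Gamma$ on $U$, and we put $\XX=[U/G]$.
\end{definition}

As in \cite{smith}, $G$ need not be of finite type, and quasicoherent sheaves on $\XX$ are $G$-equivariant quasicoherent sheaves on $U$. Concretely, such a sheaf is a pair $M=(M^+,M^-)$ of graded modules over $B^+$ and $B^-$, with a graded isomorphism $R'\otimes_RM^+\cong R'\otimes_RM^-$ of $R'B^\pm$-modules. Kernels and colimits are computed componentwise, and $M$ is of finite type if both components are finitely generated. If no point is doubled, then $\Qcoh\XX=\Gr(B^+,\Gamma)$.

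We have sheaves of finite type $E_i=(E_i^+,E_i^-)$, and line bundles
\[ L(\gamma,r,s)=(\cc^rw^\gamma B^+,\ \cc^sw^\gamma B^-)\qquad(\gamma\in\Gamma,\ r,s\in\NN). \]
All of their components become $K[\Gamma]$ after tensoring with $K$. So a morphism $F\to F'$ between two of these sheaves is multiplication by an element $f\in K$ with $fF^\pm\subseteq F'^{\pm}$. By Lemma~\ref{local}(1), $i\mapsto E_i$ is a faithful functor $\Lambda\to\Qcoh\XX$.

\begin{lemma}\label{generate}
The line bundles $L(\gamma,r,s)$ generate $\Qcoh\XX$, and so do the sheaves $E_i$. In particular, $\Qcoh\XX$ is a Grothendieck category and $\XX$ has the resolution property.
\end{lemma}

\begin{proof}
Let $M$ be a sheaf and $m\in M^+_\gamma$. The image of $m$ in
\[ R'\otimes_RM^-_\gamma=\varinjlim_s\Hom_R(\cc^s,M_\gamma^-) \]
is represented by a map $\cc^s\to M_\gamma^-$. Together with $w^\gamma\mapsto m$, this defines a morphism $L(\gamma,0,s)\to M$ whose image contains $m$. Elements of $M^-$ are treated in the same way.

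It remains to show that the $E_j$ generate $L=L(\gamma,r,s)$. Put
\[ W_j(\pp)=\{f\in K\mid f(E_j^\pm)_\pp\subseteq L^\pm_\pp\text{ for both signs}\}. \]
This $R_\pp$-module is nonzero because the $E_j^\pm$ are finitely generated. It is finitely generated because it embeds in $(L_0^+)_\pp$. It equals $R_\pp$ for almost all $\pp$, by Lemma~\ref{local}(5). Therefore $\Hom(E_j,L)=\bigcap_\pp W_j(\pp)$ has localizations $W_j(\pp)$. By Lemma~\ref{local}(4), the sum of the images of all morphisms $E_j\to L$ agrees with $L$ at every $\pp$, in both components.
\end{proof}

\subsection{The equivalence}
The next lemma shows that $NE$ determines a submodule $N\subseteq P_i$ up to finite dimension.

\begin{lemma}\label{key}
Let $N\subseteq P_i$ be a submodule.
\begin{enumerate}[\upshape(1)]
\item There is a finitely generated submodule $N'\subseteq N$ with $N'E=NE$.
\item For any such $N'$, the module $N/N'$ is finite-dimensional.
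\item $NE=E_i$ if and only if $P_i/N$ is finite-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $N\neq0$. Given $0\ne g\in N_l$, the lattice $g\Lambda_{li}$ satisfies $1\in g\Lambda_{li,\pp}$ for all $\pp$ outside a finite set $S_g$. For those $\pp$,
\begin{equation}\label{generic}
gE_l^\pm(\pp)=E_i^\pm(\pp)\quad\text{and}\quad g\Lambda_{lj,\pp}=\Lambda_{ij,\pp}\ \text{ for all }j.
\end{equation}

(1) Fix such a $g$. By \eqref{generic}, $gE_l$ and $NE$ agree at each $\pp\notin S_g$. At each $\pp\in S_g$ the modules $E_i^\pm(\pp)$ are noetherian, so finitely many homogeneous elements of $N$ suffice to produce $\sum_jN_jE_j^\pm(\pp)$. Let $N'$ be generated by $g$ and all of these elements.

(2) Let $N'$ be generated by nonzero elements $g_s\in N'_{l_s}$, $1\le s\le m$. Then $N'_j=\sum_sg_s\Lambda_{l_sj}$ and $NE=\sum_sg_sE_{l_s}$. If $\pp\notin S_{g_1}$, then $N_j\subseteq N'_{j,\pp}$ for all $j$, by \eqref{generic}. If $\pp\in S_{g_1}$, we apply Lemma~\ref{local}(3). For $\pm j\gg0$ it gives $1\in\Lambda_{jj}\subseteq\kappa_jE_j^\pm(\pp)_{n_j}$, and so
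\[ N_j\subseteq\kappa_j\bigl(N_jE_j^\pm(\pp)\bigr)_{n_j}\subseteq\sum_sg_s\kappa_jE_{l_s}^\pm(\pp)_{n_j}=\sum_sg_s\Lambda_{l_sj,\pp}=N'_{j,\pp}. \]
As $S_{g_1}$ is finite, for $|j|\gg0$ we have $N_j\subseteq N'_{j,\pp}$ for all $\pp$ at once. By (H1), $N'_j$ is an $R$-module for $|j|\gg0$. Hence $N_j=N'_j$ for almost all $j$. For each remaining $j$, both $N_j$ and $N'_j$ are lattices, so $N_j/N_j'$ is finite-dimensional.

(3) Suppose that $NE=E_i$. Take $N'$ as in (1), and apply (2) to the pair $N'\subseteq P_i$. Conversely, if $P_i/N$ is finite-dimensional, then $N_j=\Lambda_{ij}$ for $|j|\gg0$, and Lemma~\ref{local}(2) gives $NE=E_i$.
\end{proof}

\begin{theorem}\label{equivalence}
Under Hypothesis~\ref{hyp}, the ring $A$ is right noetherian, $\QGr A\equiv\Qcoh\XX$, and $\qgr A\equiv\coh\XX$.
\end{theorem}

\begin{proof}
By Lemma~\ref{key}(1) and (2), every graded right ideal of $A$ is finitely generated. For a $\ZZ$-graded ring this implies that $A$ is right noetherian \cite[Chapter 5]{NV}.

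We check the conditions of Theorem~\ref{GP}. Condition (G) is Lemma~\ref{generate}. For (F), let $f\in K^\times$ satisfy $fE_j\subseteq E_i$, and choose $0\ne c\in\Lambda_{ii}\cap f^{-1}\Lambda_{ij}$. The submodules $N'=cP_i$ and $N=cP_i+cfP_j$ of $P_i$ satisfy $N'E=cE_i=NE$. So $N/N'$ is finite-dimensional by Lemma~\ref{key}(2). The submodule $N''=\{g\in P_j\mid fg\in P_i\}$ is the kernel of the map $P_j\to N/N'$ given by $cf$, and thus has finite codimension. Lemma~\ref{key}(3) gives $N''E=E_j$, as required.

We obtain an exact functor $\Phi$, preserving direct sums, with $\Gr A/\ker\Phi\equiv\Qcoh\XX$. A module lies in $\ker\Phi$ if and only if all of its cyclic graded submodules do. We have $\Phi(P_i/N)=E_i/NE$, which vanishes exactly when $P_i/N$ is finite-dimensional. Hence $\ker\Phi=\Fdim A$.

Under this equivalence, $\qgr A$ corresponds to the quotients of finite direct sums of the $E_i$. Since the $E_i$ are generators of finite type, these are exactly the sheaves of finite type.
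\end{proof}

\begin{proposition}\label{affine}
Under Hypothesis~\ref{hyp}, each of the three conditions of Theorem~\ref{mainaffine} holds if and only if no point is doubled.
\end{proposition}

\begin{proof}
Condition (1) implies condition (2), since $\qgr A$ consists of the finitely generated objects of $\QGr A$. So it suffices to prove (1) and (3) when no point is doubled, and to disprove (2) and (3) otherwise.

Suppose that no point is doubled. Then (1) holds with $B=B^+$. Let $I$ be a graded ideal containing $A_n$ for all $n\le-m$, and view it as a submodule $N\subseteq P_0$. Fix $\pp$. For each $j\gg0$ there is an $l\ge j+m$ with $l\sim_\pp j$. This is clear for $\pp\notin S$. For $\pp\in S$, take $l-j$ to be a large degree of a unit of $C^+=C^-$, and use Definition~\ref{periodic}(b). It follows that
\[ \Lambda_{0j,\pp}=\Lambda_{0l,\pp}\Lambda_{lj,\pp}\subseteq N_{j,\pp}. \]
We also have $N_j=\Lambda_{0j}$ for $j\le-m$. By Lemma~\ref{local}(2), $NE$ and $E_0$ agree at $\pp$. As $\pp$ was arbitrary, $A/I$ is finite-dimensional by Lemma~\ref{key}(3). This proves (3).

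Now suppose that $\pp$ is doubled. By \eqref{doubled}, there is an $m$ with $\Lambda_{il,\pp}\subseteq\pp\Lambda_{il}^+$ whenever $l-i\le-m$. Let $I$ be the ideal generated by the $A_n$ with $n\le-m$. Then
\[ I_jt^{-j}=\sum_{l-i\le-m}\Lambda_{0i}\Lambda_{il}\Lambda_{lj}\subseteq\pp\Lambda^+_{0j}. \]
For $j\gg0$ we have $\Lambda_{0j}^+=\Lambda_{0j,\pp}$, so $I_j\ne A_j$ by Nakayama's lemma. Thus (3) fails.

Finally, let $Q$ be a projective object of $\coh\XX$, and write $\OO_\XX=L(0,0,0)$. Let $W^\pm$ be the space of graded homomorphisms $Q^\pm\to B^\pm$. These are finitely generated $R$-modules, and the gluing embeds both in one $K$-vector space. For every $r$, the sum map $L(0,r,0)\oplus L(0,0,r)\to\OO_\XX$ is an epimorphism, so every morphism $Q\to\OO_\XX$ lifts through it. As $\cc$ is invertible, this gives
\[ \Hom(Q,\OO_\XX)\subseteq\bigcap_r\cc^r(W^++W^-). \]
The intersection is zero by Krull's theorem, because $\cc\ne R$. So $\OO_\XX$ is not a quotient of a projective object, and (2) fails.
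\end{proof}

\section{Domains of GK dimension two}\label{domains}

We now verify Hypothesis~\ref{hyp} in the three cases of Proposition~\ref{cases}. We begin with points whose $\sigma$-orbit is infinite, which settles case (I). We then treat the fixed point in case (II), and finally case (III).

\subsection{Infinite orbits}
Assume that we are in case (I) or (II), and choose $0\ne c\in T$ with $cT\subseteq A_0$. In case (I), let $R=T$ and $S=\emptyset$. In case (II), we may assume that $c$ vanishes at $u=0$, say to order $\ell\ge1$. We then let
\[ R=\kk+u^\ell T,\qquad \oo=u^\ell T,\qquad S=\{\oo\}. \]
In both cases $\sigma(R)=R$. For each $\pp\notin S$, the $\sigma$-orbit of $\pp$ is infinite and $R_\pp$ is a discrete valuation ring.

\begin{lemma}\label{infinite}
In cases {\upshape(I)} and {\upshape(II)}, conditions {\upshape(H1)} and {\upshape(H2)} hold.
\end{lemma}

\begin{proof}
The space $\Lambda_{ij}$ is stable under multiplication by $\Lambda_{ii}+\Lambda_{jj}$, which contains $\kk+\sigma^i(c)T+\sigma^j(c)T$. For $|j-i|\gg0$, the elements $\sigma^i(c)$ and $\sigma^j(c)$ have no common zero on an infinite orbit. They therefore generate the ideal $T$ in case (I) and the ideal $u^\ell T$ in case (II). This proves (H1).

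Choose $0\ne z\in R\cap\Lambda_{01}\Lambda_{10}$, and let $V$ be the finite set of maximal ideals outside $S$ that contain $z$. Let $\pp\notin S$. If $i\not\sim_\pp i+1$, then $\sigma^i(z)\in\pp$, so $\sigma^{-i}(\pp)\in V$. This happens for only finitely many $i$, so $\pp$ is ordinary. If the class of $0$ is finite, then it happens for some $i<0$ and for some $i\ge0$. In that case $\pp$ lies between two points of $V$ on its orbit, which leaves finitely many possibilities for $\pp$.
\end{proof}

In case (I) the ring $B^+$ can be replaced by a smaller ring with a simple presentation. For a closed point $\lambda\in\kk$ of $\Spec T$, let $n_\lambda$ be the order of vanishing at $\lambda$ of
\[ \Lambda_{-m,m}\Lambda_{m,-m}=\sigma^{-m}(A_{2m}A_{-2m}),\qquad m\gg0. \]
Thus the ideal $D$ of \eqref{ordinary} is generated by $(u-\lambda)^{n_\lambda}$. The number $n_\lambda$ is constant along orbits, and it is zero on the orbits that miss the set $V$ above. Let $\Delta=\{\lambda\mid n_\lambda>0\}$, and let $\Delta_\fin$ be the group of finite subsets of $\Delta$ under symmetric difference.

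\begin{corollary}\label{presentation}
In case {\upshape(I)} we have $\QGr A\equiv\Gr(\overline B,\Delta_\fin)$, where
\[ \overline B=\frac{T[b_\lambda\mid\lambda\in\Delta]}{\bigl(b_\lambda^2-(u-\lambda)^{n_\lambda}\mid\lambda\in\Delta\bigr)},\qquad \deg T=\emptyset,\quad\deg b_\lambda=\{\lambda\}. \]
\end{corollary}

\begin{proof}
Lemma~\ref{infinite} and Theorem~\ref{equivalence} give $\QGr A\equiv\Gr(B,\Gamma)$ with $B=B^+$. Put $\theta_\lambda=(u-\lambda)^{n_\lambda}w^{2e_\lambda}$ for $\lambda\in\Delta$, and $\theta_\lambda=w^{e_\lambda}$ otherwise. These are units of $B$. Their degrees form a basis of a subgroup $\Gamma'$ with $\Gamma/\Gamma'\cong\Delta_\fin$. Reduction modulo the elements $\theta_\lambda-1$ is therefore an equivalence
\[ \Gr(B,\Gamma)\to\Gr\bigl(B/(\theta_\lambda-1)_\lambda,\ \Gamma/\Gamma'\bigr), \]
with quasi-inverse $M\mapsto\bigoplus_{\gamma\in\Gamma}M_{\gamma+\Gamma'}$. The factor ring is free over $T$ on the squarefree monomials in the elements $b_\lambda=(u-\lambda)^{n_\lambda}w^{e_\lambda}$, $\lambda\in\Delta$. Since $b_\lambda^2=(u-\lambda)^{n_\lambda}\theta_\lambda$, it is $\overline B$.
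\end{proof}

\begin{remark}
The generalized Weyl algebra defined by $0\ne f\in T$ is generated by $T$, $t$ and $t^{-1}f$. It has $\Lambda_{i,i+1}=T$ and $\Lambda_{i+1,i}=\sigma^i(f)T$, so $n_\lambda$ is the number of roots of $f$ on the orbit of $\lambda$, counted with multiplicity. Take $\sigma(u)=u+1$. For $f=u$, Corollary~\ref{presentation} gives Smith's ring. For $f=u(u+\alpha)$, it gives the ring $B$ of \cite{won} if $\alpha\in\ZZ$ and the ring $D$ of \cite{won} otherwise.
\end{remark}

\subsection{The fixed point}
Assume that we are in case (II). Let $v$ be the $u$-adic valuation of $K$ and $\OO$ its valuation ring, so that $R_\oo=\kk+u^\ell\OO$. Since $v\circ\sigma=v$, the rule $v(at^n)=v(a)$ is additive on products of homogeneous elements. The idea of the next proof is that conjugation by a suitable generator forces the components of large degree to be spanned by monomials.

\begin{proposition}\label{fixed}
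In case {\upshape(II)}, there is a periodic model at $\oo$.
\end{proposition}

\begin{proof}
As $\sigma(R_\oo)=R_\oo$, the space $A_\oo=\bigoplus_nR_\oo A_n$ is a ring. Fix a finite set of nonzero homogeneous generators of $A$. Among those of positive degree, choose $x$ minimizing $\mu^+=v(x)/\deg x$. Put $d=\deg x$ and $e=v(x)$. If $g$ is a generator of degree $-m\le0$, then $x^mg^d\in A_0\subseteq\OO$, so $v(g)\ge\mu^+\deg g$. This inequality therefore holds for all the generators, and hence
\begin{equation}\label{slope}
v(g)\ge\mu^+\deg g\quad\text{for every nonzero homogeneous }g\in A_\oo.
\end{equation}

We first normalize $x$. Conjugating $x$ to $h^{-1}xh$ multiplies its coefficient by $\sigma^d(h)/h$. For $h=1+\beta u^r$ with $r\ge1$, this factor is congruent to $1+\beta(q^{dr}-1)u^r$ modulo $u^{r+1}$, and $q^{dr}\neq1$. Treating $r=1,\dots,\ell-1$ in turn, we find $h\in1+u\OO$ with
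\[ h^{-1}xh\in\kk^\times(1+u^\ell\OO)\,u^et^d=R_\oo^\times\,u^et^d. \]
Write $h^{-1}A_\oo h=\bigoplus_nJ_nt^n$. This ring contains $R_\oo$ and $u^et^d$, and it satisfies \eqref{slope}. Multiplying by $u^et^d$ on the right and on the left gives
\begin{equation}\label{twosides}
u^eJ_n\subseteq J_{n+d}\quad\text{and}\quad u^e\sigma^d(J_n)\subseteq J_{n+d}.
\end{equation}

Define $C_n^+=\bigcup_{r\ge0}u^{-er}J_{n+dr}$. By \eqref{twosides} the union is ascending. By \eqref{slope} it lies in the noetherian $R_\oo$-module $\{a\in K\mid v(a)\ge\mu^+n\}$, so it stabilizes. We have $C_{n+d}^+=u^eC_n^+$ and $J_n\subseteq C_n^+$ for all $n$. Considering each residue modulo $d$, we see that $J_n=C_n^+$ for $n\gg0$.

The second inclusion in \eqref{twosides} gives $\sigma^d(C_n^+)\subseteq C_n^+$. Choose $m$ with $u^m\OO\subseteq C_n^+\subseteq u^{-m}\OO$. The powers of $u$ give a basis of $u^{-m}\OO/u^m\OO$ consisting of eigenvectors of $\sigma^d$ with distinct eigenvalues. So $C_n^+$ is spanned by $u^m\OO$ and some powers of $u$. It follows that $\sigma(C_n^+)=C_n^+$.

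The inclusion $J_n\sigma^n(J_{n'})\subseteq J_{n+n'}$ now gives $C_n^+C_{n'}^+\subseteq C_{n+n'}^+$ for $n,n'\gg0$. By periodicity this holds for all $n,n'$. Thus $C^+=\bigoplus_nC_n^+w^n$ is a graded $R_\oo$-algebra in which $u^ew^d$ is a unit. With $h_i^+=\sigma^i(h)$ we have
\[ \Lambda_{ij,\oo}=(h_i^+/h_j^+)\,\sigma^i(J_{j-i})\subseteq(h_i^+/h_j^+)\,C_{j-i}^+=\Lambda_{ij}^+, \]
with equality for $j-i\gg0$. This proves (a) and (b) of Definition~\ref{periodic} for the sign $+$.

The same construction with the grading reversed gives the data for the sign $-$. It uses a generator $y$ of negative degree maximizing $\mu^-=v(y)/\deg y$. By \eqref{slope}, $\mu^-\le\mu^+$. It remains to prove (c).

Suppose that $\mu^-=\mu^+$. Then $x^{-\deg y}y^d$ is a unit of $\OO$ lying in $(A_\oo)_0$. It is a unit of $(A_\oo)_0$, because $\OO$ is integral over that ring. Hence $x$ is a unit of $A_\oo$, and $J_{n+d}=u^eJ_n$ for all $n$. So $J_n=C_n^+$ and $\Lambda_{ij,\oo}=\Lambda_{ij}^+$ for all indices. We may then use the data for the sign $+$ for both signs.

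Suppose that $\mu^-<\mu^+$. The $h_i^\pm$ are units of $\OO$, so by periodicity there is a constant $m$ such that, for all $i,j$,
\[ \{a\mid v(a)\ge\mu^\pm(j-i)+m\}\subseteq\Lambda_{ij}^\pm\subseteq\{a\mid v(a)\ge\mu^\pm(j-i)\}. \]
Given $r$, it follows that $\Lambda_{ij}^\pm\subseteq u^{\ell r}\Lambda_{ij}^\mp\subseteq\oo^r\Lambda_{ij}^\mp$ for $\pm(j-i)\gg0$. This gives \eqref{doubled}, so $\oo$ is doubled.
\end{proof}

\begin{example}
Let $q$ not be a root of unity, and set $\deg x=1$ and $\deg y=-1$. The quantum Weyl algebra $\kk\langle x,y\rangle/(xy-qyx-1)$ is in case (II) with $\mu^+=\mu^-$, so it is described by a commutative graded ring. The quantum plane $\kk\langle x,y\rangle/(xy-qyx)$ is also in case (II). Taking $t=x$ and $u=xy$, we find $\mu^+=0$ and $\mu^-=-1$. Here $\XX$ is the affine line with doubled origin.
\end{example}

\subsection{Automorphisms of finite order}
Assume that $\sigma$ has finite order $d$ and that $A$ is generated in degrees $-1,0,1$. A product of generators of total degree $n\ge1$ can be cut into $n$ consecutive pieces of degree $1$. So $A_n=A_1^n$, and likewise $A_{-n}=A_{-1}^n$. In other words, for $i<j$,
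\begin{equation}\label{products}
\Lambda_{ij}=\prod_{i\le l<j}\Lambda_{l,l+1}\quad\text{and}\quad\Lambda_{ji}=\prod_{i\le l<j}\Lambda_{l+1,l}.
\end{equation}
Let $R\subseteq T$ be generated by the rings $\Lambda_{ll}$. Let $S$ consist of the singular points of $R$, together with the $\pp$ such that $l\not\sim_\pp l+1$ for some $l$. This set is finite, because $\Lambda_{i+d,j+d}=\Lambda_{ij}$.

\begin{proposition}\label{finite}
With these choices, Hypothesis~\ref{hyp} holds.
\end{proposition}

\begin{proof}
By \eqref{products}, $\Lambda_{ij}$ is a module over $\Lambda_{ll}$ for every $l$ between $i$ and $j$. This gives (H1) for $|j-i|\ge d$. Condition (H2) holds by the choice of $S$.

Let $\pp\in S$. The ring $T_\pp$ is a semilocal principal ideal domain and $\kk$ is infinite. So a general element $g_l^+\in\Lambda_{l,l+1}$ generates $\Lambda_{l,l+1}T_\pp$, and a general element $g_l^-\in\Lambda_{l+1,l}$ generates $\Lambda_{l+1,l}T_\pp$. Choose such elements, depending only on $l$ modulo $d$, and put
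\[ W_l^+=(g_l^+)^{-1}\Lambda_{l,l+1,\pp},\qquad W_l^-=(g_l^-)^{-1}\Lambda_{l+1,l,\pp}. \]
Then $R_\pp\subseteq W_l^\pm\subseteq T_\pp$. The powers of $W_0^\pm\cdots W_{d-1}^\pm$ form an ascending chain of $R_\pp$-submodules of $T_\pp$, which stabilizes at a ring $O^\pm$. Every sufficiently long product of consecutive $W_l^\pm$ equals $O^\pm$.

Let $C^\pm=O^\pm[w,w^{-1}]$. Define $h_i^\pm$ by $h_0^\pm=1$, $h_l^+/h_{l+1}^+=g_l^+$ and $h_{l+1}^-/h_l^-=g_l^-$. By \eqref{products}, $\Lambda_{ij,\pp}=\Lambda_{ij}^\pm$ for $\pm(j-i)\gg0$. For arbitrary $i,j$, take $\pm l\gg0$. Then
\[ \Lambda_{ij,\pp}\,(h_j^\pm/h_l^\pm)\subseteq\Lambda_{ij,\pp}\Lambda_{jl,\pp}\subseteq\Lambda_{il,\pp}=(h_i^\pm/h_l^\pm)\,O^\pm, \]
so $\Lambda_{ij,\pp}\subseteq\Lambda_{ij}^\pm$. This proves (a) and (b) of Definition~\ref{periodic}.

For (c), put $z_l=g_l^+g_l^-\in R$. For $i<j$ we have
\begin{equation}\label{ratio}
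h_i^+/h_j^+=z_i\cdots z_{j-1}\cdot h_i^-/h_j^-.
\end{equation}
Suppose that no $z_l$ lies in $\pp$. Since $z_lW_l^\pm\subseteq\Lambda_{ll,\pp}=R_\pp$, we get $O^+=O^-=R_\pp$. Then $\Lambda^+_{ij}=\Lambda^-_{ij}$ for all $i,j$, by \eqref{ratio}, and we may use the data for the sign $+$ for both signs.

Suppose instead that some $z_l$ lies in $\pp$. Then $z_i\cdots z_{j-1}\in\pp^{\lfloor(j-i)/d\rfloor}$. Choose $m$ with $\pp^mT_\pp\subseteq R_\pp$. If $j-i\ge d(r+m)$, then \eqref{ratio} gives $\Lambda_{ij}^+\subseteq\pp^r\Lambda_{ij}^-$ and $\Lambda_{ji}^-\subseteq\pp^r\Lambda_{ji}^+$. So $\pp$ is doubled.
\end{proof}

\begin{corollary}\label{curve}
If $A$ is PI and is generated in degrees $-1,0,1$, then $\qgr A\equiv\coh X$ for an integral one-dimensional scheme $X$ of finite type over $\kk$, not necessarily separated.
\end{corollary}

\begin{proof}
The quotient division ring of a PI domain is finite-dimensional over its center, so $\sigma$ has finite order. Thus Proposition~\ref{finite} and Theorem~\ref{equivalence} apply. For $\pp\notin S$ we have $D=R_\pp$ in \eqref{ordinary}. So $w$ is a unit of $C^\pm(\pp)$ for every $\pp$, and $B^\pm=B_0^\pm[\Gamma]$ with $R\subseteq B_0^\pm\subseteq T$. Hence $\XX$ is the scheme obtained by gluing the affine curves $\Spec B_0^\pm$ along $\Spec R'B_0^\pm$.
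\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{mainaffine}]
In cases (I) and (II), Hypothesis~\ref{hyp} holds by Lemma~\ref{infinite} and Proposition~\ref{fixed}. In case (III) the ring $A$ is PI, so by assumption it is generated in degrees $-1,0,1$, and Proposition~\ref{finite} applies. Both theorems now follow from Theorem~\ref{equivalence} and Proposition~\ref{affine}. The opposite ring satisfies the same assumptions, so $A$ is also left noetherian.
\end{proof}

\section{Obstructions and the rings of Bell and Rogalski}\label{limits}

\subsection{A necessary condition}
We now drop the assumption on GK dimension. Let $K$ be any field containing $\kk$, and let $A\subseteq K[t^{\pm1};\sigma]$ be a graded subring with $A_n\ne0$ for all $n$. Put $R=\bigcap_i\sigma^i(A_0)$, and assume that $R$ has fraction field $K$. An endomorphism of the identity functor of $\Gr A$ is a family of elements $z_i\in\Lambda_{ii}$ with $z_ig=gz_j$ for all $g\in\Lambda_{ij}$. The $z_i$ must all be equal, so $R$ is the center of the category $\Gr A$.

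Smith and Won built commutative rings out of autoequivalences. The next result shows that a large supply of autoequivalences is also necessary.

\begin{proposition}\label{obstruction}
Suppose that $\Gr A\equiv\Qcoh\mathcal Y$ for a stack $\mathcal Y$ with the resolution property. Then for all $i,j$ there is an $R$-linear autoequivalence of $\Gr A$ taking $P_i$ to $P_j$.
\end{proposition}

\begin{proof}
Transport the tensor product of sheaves to $\Gr A$. We obtain a symmetric monoidal structure $(\otimes,\one)$ which preserves colimits in each variable. The finitely generated projective object $P=P_i$ is a direct summand of a vector bundle, so it has a dual $P^\vee$. Let
\[ \one\xrightarrow{\ \eta\ }P\otimes P^\vee\xrightarrow{\ \epsilon\ }\one \]
be coevaluation and evaluation. We have $\eta\neq0$, since $P\neq0$. The functor $\Hom(P\otimes P^\vee,-)\cong\Hom(P,-\otimes P)$ preserves epimorphisms. So $P\otimes P^\vee$ is projective, and in particular torsion-free over $R$.

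Consider the map $R\to\End(\one)$ given by the action of the center. It has a section, which sends $e$ to the natural transformation $(e\otimes\mathrm{id}_M)_M$. If $z\in R$ acts as zero on $\one$, then $z\eta=0$, so $z=0$. Thus $R=\End(\one)$, and $\otimes$ is $R$-bilinear.

For a module $M$, its localization $M_K$ at $R\setminus\{0\}$ is a filtered colimit of copies of $M$ along elements of $R$. Hence $M\mapsto M_K$ is a symmetric monoidal functor onto the subcategory of modules with $M=M_K$, whose unit object is $\one_K$. Since $K\Lambda_{jl}=K$ for all $j,l$, this subcategory is equivalent to the category of $K$-vector spaces, and $P_K$ has dimension $1$. If $\one_K$ has dimension $n$, then $P_K\cong\one_K\otimes P_K$ is a direct sum of $n$ copies of $P_K\otimes P_K$. So $n=1$ and $P_K\cong\one_K$.

It follows that $\eta_K$ and $\epsilon_K$ are mutually inverse. Then $\epsilon\eta=1$ because $\End(\one)=R\subseteq K$, and $\eta\epsilon=1$ because $P\otimes P^\vee$ is torsion-free. So every $P_i$ is invertible, and tensoring with $P_j\otimes P_i^\vee$ is the required autoequivalence.
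\end{proof}

\begin{example}\label{degreetwo}
Let $\sigma(u)=1-u$, an automorphism of order $2$ of $\kk[u]$, and let
\[ A=\kk[t^{\pm2}]+u^2\,\kk[u][t^{\pm1};\sigma]. \]
This is a graded domain, generated by $u^2$, $u^3$, $u^2t$, $u^3t$ and $t^{\pm2}$. It is a finite module on each side over the commutative ring $\kk[u^2,u^3][t^{\pm2}]$, so it is noetherian of GK dimension $2$. Since $t^2$ is a unit, no nonzero graded module is finite-dimensional, and $\QGr A=\Gr A$.

Here $R$ contains $u^2(1-u)^2\kk[u]$, so it has fraction field $\kk(u)$. An $R$-linear autoequivalence taking $P_0$ to $P_1$ would give an $R$-algebra isomorphism between their endomorphism rings $A_0$ and $\sigma(A_0)$. These two subrings of $\kk(u)$ would then be equal. But $A_0=\kk+u^2\kk[u]$ and $\sigma(A_0)=\kk+(1-u)^2\kk[u]$ are different. By Proposition~\ref{obstruction}, $\QGr A$ is not the category of quasicoherent sheaves on any stack with the resolution property.
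\end{example}

\subsection{The rings of Bell and Rogalski}
Let $R$ be a commutative noetherian domain with an automorphism $\sigma$. Let $H,J$ be nonzero ideals such that
\begin{equation}\label{lonely}
HJ+\sigma^n(HJ)=R\quad\text{for all }n\ne0.
\end{equation}
Let $A(H,J)$ be the subring of $R[t^{\pm1};\sigma]$ generated by $R$, $Jt$ and $\sigma^{-1}(H)t^{-1}$. This is the ring $B(Z,H,J)$ of \cite{BR}, with $Z$ the zero set of $HJ$. It is simple if $R$ has no $\sigma$-stable ideals other than $0$ and $R$ \cite[Proposition 2.18]{BR}. Its $\ZZ$-algebra has $\Lambda_{ii}=R$ and, for $i<j$,
\begin{equation}\label{BRalgebra}
\Lambda_{ij}=\prod_{i\le n<j}\sigma^n(J),\qquad\Lambda_{ji}=\prod_{i\le n<j}\sigma^n(H).
\end{equation}

\begin{theorem}\label{BRthm}
Suppose that $R$ is normal, and let $A=A(H,J)$. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $\Gr A\equiv\Gr(B,\Gamma)$ for a commutative ring $B$ graded by an abelian group $\Gamma$.
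\item $\Gr A\equiv\Qcoh\mathcal Y$ for a stack $\mathcal Y$ with the resolution property.
\item $H=LJ$ for an invertible fractional ideal $L$ of $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1)$\Rightarrow$(2), take $\mathcal Y=[\Spec B/\Spec\kk\Gamma]$, on which the shifts of $B$ are line bundles.

Assume (2). By Proposition~\ref{obstruction}, some $R$-linear autoequivalence $\Psi$ takes $P_0$ to $P_1$. Let $\pp\supseteq HJ$ be a maximal ideal. Being $R$-linear, $\Psi$ commutes with localization at $\pp$ and restricts to the category of modules with $M=M_\pp$. By \eqref{lonely} and \eqref{BRalgebra}, $(P_i)_\pp$ is isomorphic to $(P_0)_\pp$ for $i\le0$ and to $(P_1)_\pp$ for $i\ge1$. These two modules have the local endomorphism ring $R_\pp$, and they are not isomorphic because $HJ\subseteq\pp$. By the Krull--Schmidt theorem they are the only indecomposable finitely generated projectives of the localized category. So $\Psi$ exchanges them, and
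\[ J_\pp\cong\Hom\bigl((P_1)_\pp,(P_0)_\pp\bigr)\cong\Hom\bigl((P_0)_\pp,(P_1)_\pp\bigr)\cong H_\pp \]
as $R_\pp$-modules. At all other maximal ideals, $H_\pp=J_\pp=R_\pp$.

Thus for every maximal ideal $\pp$ there is a $c_\pp\in K^\times$ with $H_\pp=c_\pp J_\pp$. Let $L=\{c\in K\mid cJ\subseteq H\}$. Since $R$ is normal, $\End(J_\pp)=R_\pp$, and so $L_\pp=c_\pp R_\pp$. Hence $L$ is invertible and $LJ=H$, which is (3).

Assume (3). Put $F_{2m}=L^{-m}$ and $F_{2m+1}=JL^{-m}$, so that $F_1=J$ and $F_{-1}=H$. Since $LJ^2=HJ\subseteq R$, we have $F_mF_{m'}\subseteq F_{m+m'}$. Let $\Gamma$ be free abelian with basis $\{e_n\mid n\in\ZZ\}$, and define a graded subring $B\subseteq K[\Gamma]$ by
\[ B_\gamma=\prod_n\sigma^n(F_{\gamma_n}). \]
Define $\gamma(i)\in\Gamma$ by $\gamma(0)=0$ and $\gamma(i+1)=\gamma(i)+e_i$. By \eqref{BRalgebra},
\[ \Hom\bigl(B\s{\gamma(j)},B\s{\gamma(i)}\bigr)=B_{\gamma(j)-\gamma(i)}=\Lambda_{ij}, \]
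compatibly with composition. The modules $B\s{\gamma(i)}$ are finitely generated and projective. So $\Gr(B,\Gamma)\equiv\Mod\Lambda$ will follow once we know that they generate.

Let $M$ be a graded $B$-module with $M_{\gamma(i)}=0$ for all $i$, and let $\pp$ be a maximal ideal of $R$. By \eqref{lonely}, there is an $n$ such that $\sigma^l(HJ)\not\subseteq\pp$ for all $l\ne n$. Then $B_\pp$ has units of degree $e_l$ for all $l\neq n$, and a unit of degree $2e_n$. Modulo these degrees, every element of $\Gamma$ is congruent to $\gamma(n)$ or $\gamma(n+1)$. So $M_\pp=0$ for every $\pp$, and $M=0$. This proves (1).
\end{proof}

\begin{example}\label{dimthree}
Let $\operatorname{char}\kk=0$ and $R=\kk[u_1^{\pm1},u_2^{\pm1}]$, with $\sigma(u_1)=2u_1$ and $\sigma(u_2)=3u_2$. Take $J=R$ and $H=(u_1-1,u_2-1)$, so that \eqref{lonely} holds. A nonzero $\sigma$-stable ideal of $R$ contains a monomial, so $A=A(H,J)$ is a finitely generated simple domain. It lies between $R[t;\sigma]$ and $R[t^{\pm1};\sigma]$, so it has GK dimension $3$. The ideal $H$ is not invertible. By Theorem~\ref{BRthm}, the category $\QGr A=\Gr A$ comes neither from a commutative graded ring nor from a stack with the resolution property.
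\end{example}

\begin{thebibliography}{FGW20}

\bibitem[AS95]{AS}
M.~Artin and J.~T. Stafford, \emph{Noncommutative graded domains with quadratic growth}, Invent. Math. \textbf{122} (1995), 231--276.

\bibitem[AZ94]{AZ}
M.~Artin and J.~J. Zhang, \emph{Noncommutative projective schemes}, Adv. Math. \textbf{109} (1994), 228--287.

\bibitem[BR16]{BR}
J.~Bell and D.~Rogalski, \emph{$\ZZ$-graded simple rings}, Trans. Amer. Math. Soc. \textbf{368} (2016), 4461--4496.

\bibitem[CI04]{CI}
D.~Chan and C.~Ingalls, \emph{Non-commutative coordinate rings and stacks}, Proc. London Math. Soc. \textbf{88} (2004), 63--88.

\bibitem[DL10]{DL}
O.~De Deken and W.~Lowen, \emph{Abelian and derived deformations in the presence of $\ZZ$-generating geometric helices}, arXiv:1001.4265.

\bibitem[FGW19]{FGW}
L.~Ferraro, J.~Gaddis, and R.~Won, \emph{Simple $\ZZ$-graded domains of Gelfand--Kirillov dimension two}, arXiv:1905.04327.

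\bibitem[Gab62]{gabriel}
P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem[Low04]{lowen}
W.~Lowen, \emph{A generalization of the Gabriel--Popescu theorem}, J. Pure Appl. Algebra \textbf{190} (2004), 197--211.

\bibitem[NV04]{NV}
C.~N\u{a}st\u{a}sescu and F.~Van Oystaeyen, \emph{Methods of graded rings}, Lecture Notes in Math., vol. 1836, Springer, 2004.

\bibitem[RV01]{RV}
I.~Reiten and M.~Van den Bergh, \emph{Grothendieck groups and tilting objects}, Algebr. Represent. Theory \textbf{4} (2001), 1--23.

\bibitem[Sie09]{sierra}
S.~J. Sierra, \emph{Rings graded equivalent to the Weyl algebra}, J. Algebra \textbf{321} (2009), 495--531.

\bibitem[Smi11]{smith}
S.~P. Smith, \emph{A quotient stack related to the Weyl algebra}, J. Algebra \textbf{345} (2011), 1--48.

\bibitem[SW84]{SW}
L.~W. Small and R.~B. Warfield, Jr., \emph{Prime affine algebras of Gelfand--Kirillov dimension one}, J. Algebra \textbf{91} (1984), 386--389.

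\bibitem[Won16]{won}
R.~Won, \emph{The noncommutative schemes of generalized Weyl algebras}, arXiv:1606.07800.

\end{thebibliography}

\end{document}
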